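\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[On the number of solutions of $z^2=1+x+y$ in $S$-units]
{On lower bounds for the number of solutions of $z^2=1+x+y$ in $S$-units}
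\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a set of $s$ places of a number field, including the infinite ones. Vojta's conjecture predicts that, away from six explicit curves, $1+x+y$ is a square for only finitely many pairs of $S$-units $x,y$. We use Golod--Shafarevich towers to show that the number of such pairs can exceed $e^{cs}$ for all large $s$, where $c>0$ is an absolute constant. Hence there is no subexponential bound in $s$ that is valid for all number fields. The corresponding question for the equation $x+y=1$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d$, and let $S$ be a set of $s$ places of $K$ containing the infinite places. Write $\CO_S$ for the ring of $S$-integers. Evertse \cite{Eve84} proved that the equation $x+y=1$ has at most $3\cdot 7^{d+2s}$ solutions in $\CO_S^{\ast}$. Since $d\leq 2s$, this bound is exponential in $s$ and otherwise independent of the field. A basic question about such bounds is whether the exponential dependence on $s$ is necessary.

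We consider this question for the equation
\begin{equation}\label{eqnmain}
z^2=1+x+y,\qquad x,y\in\CO_S^{\ast},\quad z\in\CO_S.
\end{equation}
It defines a surface $\CX$, which is a ramified double cover of $\mathbb{G}_m^2$. This surface is one of the simplest test cases for Vojta's conjecture on integral points. Corvaja and Zannier \cite{CoZa08} studied it over function fields. We call a solution \textit{degenerate} if
\begin{equation}\label{eqndeg}
(x+1)(y+1)(x+y)(x^2-4y)(y^2-4x)(4xy-1)=0.
\end{equation}
Every curve on $\CX$ with infinitely many integral points lies in this locus (Proposition \ref{propcurves}). The conjecture therefore predicts that \eqref{eqnmain} has finitely many nondegenerate solutions. Put
\begin{equation*}
N(s):=\sup\#\{(x,y): (x,y,z)\text{ is a nondegenerate solution of \eqref{eqnmain} for some }z\},
\end{equation*}
where the supremum is over all $K$ and $S$ with $\abs{S}\leq s$.

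Our first result produces solutions from a field that has small root discriminant and many primes of residue degree two.

\begin{theorem}\label{thmcrit}
Let $L\geq 8$ and $\kappa\geq 1$ be integers. Let $T$ be the set of primes $\ell\equiv 2\pmod 3$ with $L<\ell\leq 2L$, and let $t=\abs{T}$. Let $K\supseteq\Q(\sqrt{-3})$ be a number field of degree $d$ and root discriminant $\rho$, in which every prime above $T$ is unramified and has residue degree $2$ over $\Q$. Suppose that
\begin{equation}\label{eqnhyp}
t\geq 128\kappa\qquad\text{and}\qquad t\geq 56\log\rho,
\end{equation}
and put $M=(4L)^{4\kappa+3}\rho^3$. Then there are an extension $K'/K$ of degree at most $2$ and a set $S$ of places of $K'$, containing the infinite places, with
\begin{equation*}
\abs{S}\leq d\,(1+t+2\log_2M),
\end{equation*}
such that the nondegenerate solutions of \eqref{eqnmain} give at least
\begin{equation*}
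\left(\frac{(t/128\kappa)^{9\kappa}}{10^4\rho^3M^{1.01}}\right)^{d}
\end{equation*}
distinct pairs $(x,y)$.
\end{theorem}

Taking $\kappa$ slightly larger than $\sqrt{L}$ gives a statement with only one condition to check.

\begin{cor}\label{corcrit}
Let $L$ be sufficiently large. Let $K\supseteq\Q(\sqrt{-3})$ be a number field of degree $d$ in which every prime above $T$ is unramified of residue degree $2$. If $\log\rho\leq L^{8/15}$, then
\begin{equation*}
N(Ld)\geq\exp\bigl(L^{8/15}d\bigr).
\end{equation*}
\end{cor}

For one fixed $L$, the Golod--Shafarevich theorem supplies such fields in every degree $2^n$ with $n\geq1$. This leads to our main result.

\begin{theorem}\label{thmmain}
There is an absolute constant $c>0$ such that, for all sufficiently large $s$,
\begin{equation*}
N(s)\geq e^{cs}.
\end{equation*}
\end{theorem}

Lower bounds for $x+y=1$ over $\Q$ go back to Erd\H{o}s, Stewart and Tijdeman \cite{EST88}, who found $\exp(s^{1/2-o(1)})$ solutions by choosing a popular difference of smooth numbers. Their method was extended to more unknowns in \cite{EMST03}. Konyagin and Soundararajan \cite{KoSo07} raised the exponent $1/2$ to $2-\sqrt2$ by first forcing the difference to have a large smooth divisor. A solution of $u+v=1$ gives the solution $x=y=-2uv$, $z=u-v$ of \eqref{eqnmain}, which is nondegenerate with finitely many exceptions. Their theorem thus implies
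\[
N(s)\geq\exp\bigl(s^{2-\sqrt2-o(1)}\bigr)=\exp\bigl(s^{0.585\ldots-o(1)}\bigr)
\]
for infinitely many $s$. This is the best bound for $N(s)$ that we know how to extract from the literature. For linear equations in a sufficiently large fixed number of unknowns, exponentially many solutions were obtained by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ26}, using fields of bounded root discriminant.

We use both the popular value of \cite{EST88} and the forced divisor of \cite{KoSo07}. Here the divisor is forced by extracting a square root modulo an ideal. Our towers are obtained by imposing relations on Frobenius elements, a technique of Hajir, Maire and Ramakrishna \cite{HMR21}. The use of such towers in counting problems comes from the work on unit distances in \cite{Ope26}, and primes of residue degree two were exploited in that setting by Sawin \cite{Saw26}.

Our result has two limitations. The method does not give exponentially many solutions of $x+y=1$; see Remark \ref{remcompare}. We also prove no upper bound, and we do not know that $N(s)$ is finite.

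Section \ref{sectower} constructs the towers. Section \ref{seclower} produces many solvable congruences, and Section \ref{secupper} bounds the number of cofactors that their solutions can have. In Section \ref{secproof} we compare the two counts and prove the results above.

\section{Towers with many primes of residue degree two}\label{sectower}

For a pro-$2$ group $G$, let $d_2(G)$ and $r_2(G)$ denote its generator rank and its relation rank. We need two classical results, both of which can be found in \cite{Koc02}.

\begin{theorem}[Golod--Shafarevich \cite{GoSa64}, in the form of Gasch\"utz and Vinberg]\label{thmGS}
Let $G$ be a nontrivial finitely generated pro-$2$ group. If $r_2(G)\leq d_2(G)^2/4$, then $G$ is infinite.
\end{theorem}

\begin{theorem}[Shafarevich, Koch]\label{thmKoch}
Let $R$ be a set of $r\geq1$ odd primes. Let $G_R$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $R\cup\{\infty\}$. Then $d_2(G_R)=r$ and $r_2(G_R)\leq r+1$.
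\end{theorem}

The following proposition is an instance of the construction in \cite{HMR21}.

\begin{prop}\label{proptower}
Let $L$ be sufficiently large, and let $T$ be as in Theorem \ref{thmcrit}. For every $n\geq1$ there is a number field $K_n\supseteq\Q(\sqrt{-3})$ of degree $2^n$ such that every prime above $T$ is unramified of residue degree $2$, and such that the root discriminant $\rho_n$ satisfies $\log\rho_n\leq L^{8/15}$.
\end{prop}

\begin{proof}
Let $R$ consist of the first $r=\lceil2\sqrt t\rceil+5$ odd primes. As $t\leq L$, these primes are $O(\sqrt L\log L)$. So $R$ is disjoint from $T$ when $L$ is large.

For each $\ell\in T$ choose a Frobenius element $\sigma_\ell\in G_R$. Let $G$ be the quotient of $G_R$ by the closed normal subgroup generated by the $t$ elements $\sigma_\ell^2$. These elements lie in the Frattini subgroup. Hence $d_2(G)=r$, and the field cut out by $G$ still contains $\Q(\sqrt{-3})$. Since $(r-2)^2\geq4t+8$, Theorem \ref{thmKoch} gives
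\begin{equation*}
r_2(G)\leq r+1+t\leq r^2/4.
\end{equation*}
So $G$ is infinite by Theorem \ref{thmGS}.

It follows that, for each $n\geq1$, the subgroup of $G$ fixing $\Q(\sqrt{-3})$ contains an open normal subgroup of $G$ of index $2^n$. Let $K_n$ be its fixed field. A prime $\ell\in T$ is unramified in $K_n$, and its Frobenius has order at most $2$. The order is exactly $2$ because $\ell$ is inert in $\Q(\sqrt{-3})$. Finally, $K_n$ is tamely ramified and has no finite ramification outside $R$. Therefore
\begin{equation*}
\log\rho_n\leq\sum_{p\in R}\log p=O(\sqrt L\log L),
\end{equation*}
which is at most $L^{8/15}$ for large $L$.
\end{proof}

\section{Lower bound for the number of solvable congruences}\label{seclower}

\subsection{Estimates uniform in the degree}

Let $K$ be a number field of degree $d$ with ring of integers $\CO$, and let $\Delta=\rho^d$ be the absolute value of its discriminant. For $\alpha\in K$ put
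\begin{equation*}
\norm{\alpha}_\infty=\max_\tau\abs{\tau\alpha},\qquad
\norm{\alpha}_2=\Bigl(\frac1d\sum_\tau\abs{\tau\alpha}^2\Bigr)^{1/2},
\end{equation*}
where $\tau$ runs through the $d$ embeddings of $K$ in $\mathbb{C}$.

\begin{lemma}\label{lemsmall}
Let $\fa$ be a nonzero ideal of $\CO$.
\begin{enumerate}
\item There is a nonzero $\alpha\in\fa$ with $\norm{\alpha}_\infty\leq(\Nm\fa)^{1/d}\rho^{1/2}$. For such an $\alpha$ we have $(\alpha)=\fe\fa$, where $\fe$ is integral and $\Nm\fe\leq\sqrt\Delta$.
\item Every residue class modulo $\fa$ contains some $z$ with $\norm{z}_2\leq(\Nm\fa)^{1/d}\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Minkowski's convex body theorem, together with the inequality $\abs{\Nm\alpha}\leq\norm{\alpha}_\infty^d$.

For (2), view $\fa$ as a lattice $\Lambda$ in $K\otimes\mathbb{R}$ with the inner product $\sum_\tau\tau\alpha\cdot\overline{\tau\beta}$. Its dual $\Lambda^{\ast}$ is the complex conjugate of the lattice $\fa^{-1}\mathfrak{D}^{-1}$, where $\mathfrak{D}$ is the different. By the inequality of arithmetic and geometric means, every nonzero vector of $\Lambda^{\ast}$ has length at least $\sqrt d\,(\Nm\fa\cdot\Delta)^{-1/d}$.

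Banaszczyk's transference theorem \cite{Ban93} states that the covering radius of a lattice of rank $d$, multiplied by the length of a shortest nonzero dual vector, is at most $d/2$. So $\Lambda$ has covering radius at most $\sqrt d\,(\Nm\fa)^{1/d}\rho$. This gives (2).
\end{proof}

\begin{lemma}\label{lemcount}
The following bounds hold.
\begin{enumerate}
\item For $X\geq1$ and $\varepsilon>0$, the number of nonzero integral ideals of norm at most $X$ is at most $X^{1+\varepsilon}(1+1/\varepsilon)^d$. In particular, at most $(2\rho)^d$ of them have norm at most $\sqrt\Delta$.
\item The group $V=\{\alpha\in K^{\ast}:(\alpha)\text{ is the square of a fractional ideal}\}/K^{\ast2}$ has order at most $(4\rho)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number in (1) is at most $X^{1+\varepsilon}\zeta_K(1+\varepsilon)$, and
\[
\zeta_K(1+\varepsilon)\leq\zeta(1+\varepsilon)^d\leq(1+1/\varepsilon)^d.
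\]
The special case is $\varepsilon=1$. By Minkowski's bound, it also shows that the class number is at most $(2\rho)^d$. The group $V$ is an extension of the $2$-torsion of the class group by $\CO^{\ast}/\CO^{\ast2}$, and the latter has order at most $2^d$. This proves (2).
\end{proof}

\subsection{Smooth elements and smooth moduli}

For the rest of this section and in Section \ref{secupper}, we assume the hypotheses of Theorem \ref{thmcrit}. Let $\CP$ be the set of primes of $K$ above $T$. It has $td/2$ elements, and each $\fp\in\CP$ has odd norm with
\begin{equation}\label{eqnnorm}
L^2<\Nm\fp\leq(2L)^2.
\end{equation}
Since $td\geq42$, we can fix disjoint subsets $\CP_1,\CP_2,\CP_3$ of $\CP$, each of size at least $td/7$. We will use the inequality $\binom nk\geq(n/k)^k$ for $n\geq k\geq1$.

\begin{prop}\label{propAB}
There are integral ideals $\fe,\ff$ of norm at most $\sqrt\Delta$ and finite sets $A,B\subseteq\CO\setminus\{0\}$ with the following properties.
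\begin{enumerate}
\item Each $a\in A$ satisfies $(a)=\fe\fa$, where $\fa$ is a product of $4\kappa d$ distinct primes of $\CP_1$. Each $b\in B$ satisfies $(b)=\ff\fb$, where $\fb$ is a product of $4\kappa d$ distinct primes of $\CP_2$. The maps $a\mapsto\fa$ and $b\mapsto\fb$ are injective.
\item Each $\alpha\in A\cup B$ satisfies $\norm{\alpha}_\infty\leq(2L)^{8\kappa}\rho^{1/2}$.
\item Both $\abs{A}$ and $\abs{B}$ are at least $(t/28\kappa)^{4\kappa d}(2\rho)^{-d}$.
\end{enumerate}
\end{prop}

\begin{proof}
There are at least $(t/28\kappa)^{4\kappa d}$ products $\fa$ of $4\kappa d$ distinct primes of $\CP_1$. By \eqref{eqnnorm}, each has norm at most $(2L)^{8\kappa d}$. Choose one element of each $\fa$ by Lemma \ref{lemsmall}(1). By Lemma \ref{lemcount}(1), the resulting cofactor takes at most $(2\rho)^d$ values. Let $\fe$ be a most frequent value, and let $A$ consist of the elements chosen for the ideals with cofactor $\fe$. The same construction with $\CP_2$ gives $\ff$ and $B$.
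\end{proof}

We would like $a+b$ to be a square modulo many primes of $\CP_3$, but we have no information on the residues of $a$ and $b$. A small multiplier from $\Z[\omega]$, where $\omega$ is a primitive cube root of unity, removes this difficulty.

\begin{prop}\label{proptriples}
There are a nonzero $j\in\Z[\omega]$ with $\norm{j}_\infty\leq2L$ and a set $\CT$ of triples $(a,b,\fm)$ with the following properties. In each triple, $a\in A$, $b\in B$, and $\fm$ is a product of $\kappa d$ distinct primes of $\CP_3$. The element $a+jb$ is the square of a unit of $\CO/\fm^2$. Moreover,
\begin{equation}\label{eqnT}
\abs{\CT}\geq\frac1{16}\Bigl(\frac{t}{128\kappa}\Bigr)^{9\kappa d}(2\rho)^{-2d}.
\end{equation}
\end{prop}

\begin{proof}
At most $\log_2\sqrt\Delta\leq d\log\rho$ primes divide $\ff$. Let $\CP_3'$ be the set of primes of $\CP_3$ that do not divide $\ff$. By \eqref{eqnhyp},
\[
\abs{\CP_3'}\geq td/7-td/56=td/8.
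\]
Every $b\in B$ is invertible modulo every $\fp\in\CP_3'$.

Put $J=\{j_1+j_2\omega:1\leq j_1,j_2\leq2L\}$. This set has $4L^2$ elements, all nonzero and of absolute value at most $2L$. Let $\fp\in\CP_3'$ lie above $\ell$. Both $\Z[\omega]/(\ell)$ and $\CO/\fp$ are fields with $\ell^2$ elements, so the natural map between them is an isomorphism. As $\ell\leq2L$, the set $J$ maps onto $\CO/\fp$.

Call $\fp$ \textit{good} for $(a,b,j)$ if $a+jb$ is a nonzero square modulo $\fp$. For fixed $a$, $b$ and $\fp$, the element $a+jb$ runs through all of $\CO/\fp$ as $j$ runs through $J$. Hence $\fp$ is good for at least $(\ell^2-1)/2\geq L^2/2=\abs{J}/8$ values of $j$.

By averaging, we can fix $j\in J$ such that $\fp$ is good for at least $1/8$ of the triples $(a,b,\fp)\in A\times B\times\CP_3'$. Then at least $1/16$ of the pairs $(a,b)$ have at least $\abs{\CP_3'}/16\geq td/128$ good primes. Otherwise the proportion of good triples would be less than $1/16+1/16$.

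For each such pair, let $\fm$ run through the products of $\kappa d$ distinct good primes. There are at least $(t/128\kappa)^{\kappa d}$ of these. By Hensel's lemma and the Chinese remainder theorem, $a+jb$ is the square of a unit modulo $\fm^2$. Inequality \eqref{eqnT} now follows from Proposition \ref{propAB}(3).
\end{proof}

\section{Upper bound for the number of cofactors}\label{secupper}

\subsection{The degenerate curves}

The next proposition explains the definition \eqref{eqndeg}. It shows that none of the solutions we count lies on a curve with infinitely many integral points.

\begin{prop}\label{propcurves}
Let $C\subseteq\CX$ be an irreducible curve over $\overline{\Q}$. If $C$ contains infinitely many solutions of \eqref{eqnmain} for some number field and some $S$, then \eqref{eqndeg} holds on $C$.
\end{prop}

\begin{proof}
By Siegel's theorem, the normalization of $C$ is $\mathbb{A}^1$ or $\mathbb{G}_m$. The functions $x$ and $y$ are units on $C$. They are not both constant, because $\CX$ is finite over $\mathbb{G}_m^2$. So the normalization is $\mathbb{G}_m$. In a coordinate $\xi$, the functions $1,x,y$ are monomials whose exponents are not all equal. Their sum is the square of a Laurent polynomial, so its nonzero roots have even multiplicity.

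Suppose that two of the exponents agree. The nonzero roots of a binomial are simple, so the two corresponding terms must cancel. This gives $(x+1)(y+1)(x+y)=0$.

Suppose that the exponents are distinct. Up to a power of $\xi$, the sum is $c_0+c_1\xi^m+c_2\xi^n$, with $0<m<n$ and $c_0c_1c_2\neq0$. At a multiple root we have
\[
c_1\xi^m+c_2\xi^n=-c_0,\qquad mc_1\xi^m+nc_2\xi^n=0.
\]
These equations determine $\xi^m$ and $\xi^n$, so there are at most $\gcd(m,n)$ multiple roots. A triple root would also satisfy $m^2c_1\xi^m+n^2c_2\xi^n=0$, which is impossible. Thus $n\leq2\gcd(m,n)$, which forces $n=2m$ and then $c_1^2=4c_0c_2$. So the square of one of $1,x,y$ is four times the product of the other two.
\end{proof}

\subsection{Small square roots}

\begin{prop}\label{propw}
For each $(a,b,\fm)\in\CT$ there is a $z\in\CO$ such that $w=z^2-a-jb$ has the following properties.
\begin{enumerate}
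\item We have $w\neq0$, and the pair $(x,y)=(a/w,\,jb/w)$ does not satisfy \eqref{eqndeg}.
\item We have $(w)=\fc\fm^2$, where $\fc$ is an integral ideal with
\[
(\Nm\fc)^{1/d}\leq(4L)^{4\kappa+2}\rho^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(Step 1: Solve the congruence.)} By \eqref{eqnnorm},
\begin{equation}\label{eqnm}
L^{4\kappa}\leq\Nm(\fm^2)^{1/d}\leq(2L)^{4\kappa}.
\end{equation}
Proposition \ref{proptriples} and Lemma \ref{lemsmall}(2) give $z_0\in\CO$ with $z_0^2\equiv a+jb\pmod{\fm^2}$ and $\norm{z_0}_2\leq(2L)^{4\kappa}\rho$. Lemma \ref{lemsmall}(1) gives a nonzero $\alpha\in\fm^2$ with $\norm{\alpha}_2\leq(2L)^{4\kappa}\rho$. The fifteen distinct elements $z=z_0+i\alpha$, $0\leq i\leq14$, all satisfy
\begin{equation*}
z^2\equiv a+jb\pmod{\fm^2},\qquad\norm{z}_2\leq15(2L)^{4\kappa}\rho.
\end{equation*}

\textbf{(Step 2: Avoid the degenerate curves.)} Write $u=a$ and $v=jb$. Both are nonzero, and $u+v\neq0$ because it is a unit modulo $\fm$. So (1) can fail only if
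\begin{equation*}
w\,(u+w)(v+w)(u^2-4vw)(v^2-4uw)(4uv-w^2)=0.
\end{equation*}
The left side is a polynomial of degree $7$ in $w$. It excludes at most $14$ values of $z$, so one of our fifteen elements satisfies (1).

\textbf{(Step 3: Bound the cofactor.)} By the inequality of arithmetic and geometric means and Proposition \ref{propAB}(2),
\begin{align*}
\abs{\Nm w}^{1/d}\leq\frac1d\sum_\tau\abs{\tau w}
&\leq\norm{z}_2^2+\norm{a}_\infty+\norm{jb}_\infty\\
&\leq(226+2L)(2L)^{8\kappa}\rho^2\leq(2L)^{8\kappa+2}\rho^2,
\end{align*}
where the last step uses $L\geq8$. Since $\fm^2$ divides $(w)$, the ideal $\fc=(w)\fm^{-2}$ is integral. By \eqref{eqnm},
\[
(\Nm\fc)^{1/d}\leq2^{8\kappa+2}L^{4\kappa+2}\rho^2\leq(4L)^{4\kappa+2}\rho^2.\qedhere
\]
\end{proof}

Fix one such $z$, and hence $w$ and $\fc$, for every triple in $\CT$. We call the pair $(\fc,\,wK^{\ast2})$ the \textit{type} of the triple.

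\begin{prop}\label{proptypes}
At most $(404\,\rho\,M^{1.01})^d$ types occur.
\end{prop}

\begin{proof}
We have $\Nm\fc\leq M^d$. By Lemma \ref{lemcount}(1) with $\varepsilon=1/100$, there are at most $(101M^{1.01})^d$ possibilities for $\fc$. If $w$ and $w'$ have the same cofactor $\fc$, then $(w/w')$ is the square of a fractional ideal. So for a given $\fc$, the classes $wK^{\ast2}$ lie in one coset of $V$. Now apply Lemma \ref{lemcount}(2).
\end{proof}

\section{An exponential lower bound for $N(s)$}\label{secproof}

\subsection{Construction of the solutions and the proof of Theorem \ref{thmcrit}}

Let $(\fc,\,w_0K^{\ast2})$ be a most frequent type, and let $\CT_0\subseteq\CT$ be the set of triples of this type. Since $d\geq2$, we have $16\leq4^d$. Inequality \eqref{eqnT} and Proposition \ref{proptypes} therefore give
\begin{equation}\label{eqnT0}
\abs{\CT_0}\geq\left(\frac{(t/128\kappa)^{9\kappa}}{4\cdot4\rho^2\cdot404\,\rho\,M^{1.01}}\right)^{d}
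\geq\left(\frac{(t/128\kappa)^{9\kappa}}{10^4\rho^3M^{1.01}}\right)^{d}.
\end{equation}

Let $S_0$ consist of the infinite places of $K$, the primes in $\CP$, and the primes dividing $(j)\fe\ff\fc$. The field $K$ is totally imaginary, so it has $d/2$ infinite places. Also,
\begin{equation*}
\Nm\bigl((j)\fe\ff\fc\bigr)^{1/d}\leq2L\cdot\rho\cdot(4L)^{4\kappa+2}\rho^2\leq M.
\end{equation*}
Hence $\abs{S_0}\leq d/2+td/2+d\log_2M$. Put $K'=K(\sqrt{w_0})$, and let $S$ be the set of places of $K'$ above $S_0$. Then
\begin{equation*}
\abs{S}\leq2\abs{S_0}\leq d\,(1+t+2\log_2M).
\end{equation*}

Take a triple $(a,b,\fm)\in\CT_0$, with its elements $z$ and $w$. The ideals $(a)=\fe\fa$, $(jb)=(j)\ff\fb$ and $(w)=\fc\fm^2$ are supported on $S_0$. So $a$, $jb$ and $w$ are $S$-units. Moreover, $w$ is a square in $K'$. Dividing the identity $z^2=w+a+jb$ by $w$, we obtain
\begin{equation*}
\Bigl(\frac{z}{\sqrt w}\Bigr)^2=1+x+y,\qquad x=\frac aw,\quad y=\frac{jb}{w}.
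\end{equation*}
This is a solution of \eqref{eqnmain} over $K'$. It is nondegenerate by Proposition \ref{propw}(1).

It remains to check that different triples give different pairs $(x,y)$. As fractional ideals of $K$,
\begin{equation*}
(x)\,\fc\,\fe^{-1}=\fa\fm^{-2},\qquad(y)\,\fc\,(j)^{-1}\ff^{-1}=\fb\fm^{-2}.
\end{equation*}
The data $\fc,\fe,\ff,j$ are the same for all triples in $\CT_0$. The ideals $\fa,\fb,\fm$ are supported on the disjoint sets $\CP_1,\CP_2,\CP_3$. So $(x,y)$ determines $\fa$, $\fb$ and $\fm$, and by Proposition \ref{propAB}(1) it determines the triple. Together with \eqref{eqnT0}, this proves Theorem \ref{thmcrit}. \qed

\subsection{Proof of Corollary \ref{corcrit} and Theorem \ref{thmmain}}

Take $\kappa=\lceil L^{8/15}\rceil$ and suppose that $\log\rho\leq L^{8/15}$. The estimates below are for $L\to\infty$ and are uniform in $K$.

By the prime number theorem for arithmetic progressions, $t\sim L/(2\log L)$. So \eqref{eqnhyp} holds for large $L$, and
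\begin{equation*}
\log\frac{t}{128\kappa}=\Bigl(\frac7{15}+o(1)\Bigr)\log L,\qquad
\log M=(4+o(1))\,\kappa\log L.
\end{equation*}
It follows that $1+t+2\log_2M\leq L$ for large $L$. Since $\log\rho\leq\kappa$, it also follows that
\begin{equation*}
\log\frac{(t/128\kappa)^{9\kappa}}{10^4\rho^3M^{1.01}}
=\bigl(4.2-4.04+o(1)\bigr)\,\kappa\log L\geq L^{8/15}.
\end{equation*}
Theorem \ref{thmcrit} now gives $N(Ld)\geq\exp(L^{8/15}d)$, which is Corollary \ref{corcrit}.

Fix $L$ large enough for both Corollary \ref{corcrit} and Proposition \ref{proptower}. Given $s\geq2L$, choose $n\geq1$ with $2^nL\leq s<2^{n+1}L$, and apply the corollary to $K_n$. Since $N$ is nondecreasing,
\begin{equation*}
N(s)\geq N(2^nL)\geq\exp\bigl(2^nL^{8/15}\bigr)\geq\exp\Bigl(\frac{s}{2L^{7/15}}\Bigr).
\end{equation*}
This proves Theorem \ref{thmmain} with $c=1/(2L^{7/15})$. \qed

\begin{remark}\label{remcompare}
We compare the count above with the earlier ones. This comparison is informal and is not used in the proofs.

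Say that a supply of primes has exponent $\theta$ if it produces about $X^{\theta}$ ideals of norm about $X$, in a range where $\log X$ is much larger than $\log\Delta$. In Proposition \ref{proptower}, about $\sqrt L$ ramified primes pay for about $L$ rational primes of residue degree two, up to logarithms. We must then take $\kappa$ somewhat larger than $\sqrt L$, so any $\theta<1/4$ is available.

For \eqref{eqnmain}, the two ways of counting require
\begin{align*}
\text{(popular value of }z^2-a-b\text{)}\qquad&2\theta>\tfrac12,\\
\text{(popular cofactor of }\fm^2\text{)}\qquad&2\theta+\tfrac14\theta>\tfrac12.
\end{align*}
The first condition just fails for these towers. The second asks only for $\theta>2/9$, and this is why the moduli $\fm^2$ are needed.

For $x+y=1$, the argument of \cite{EST88} needs $\theta>1/2$, and that of \cite{KoSo07} needs $\theta>\sqrt2-1$. Both are beyond the towers of Section \ref{sectower}.
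\end{remark}

\end{document}
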